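\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbb I}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Optimal Regret\\ for Profit Maximization in Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
An intermediary repeatedly offers one price to a seller and another to a buyer, and sees only whether they both accept. For valuations drawn i.i.d.\ from an arbitrary joint distribution, Castiglioni, Lunghi, and Marchesi recently proved a regret bound of $\cO(T^{2/3}\log^{9/2}T)$, which is optimal up to logarithmic factors. Br\"ustle, Di Gregorio, Fusco, and Leonardi obtained the same exponent of $T$ by another route.

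We give a short, self-contained proof, with the slightly better bound $\cO(T^{2/3}\log^2T)$. Both earlier proofs for this setting build a structure that keeps every query near-optimal. We allow bad queries instead. Our algorithm samples only the corners of bounding rectangles of near-optimal points, and the extra regret at a corner is at most the mass of its rectangle under a fixed measure. For disjoint rectangles, these charges add up to a constant.
\end{abstract}

\section{Introduction}

In bilateral trade, a seller and a buyer with private valuations meet to exchange a single item~\cite{MS83}. In the repeated version of the problem~\cite{CCC21}, a new pair arrives in each of $T$ rounds, and an intermediary has to learn which prices to post. We consider an intermediary who wants to maximize profit and whose only feedback is whether each trade takes place.

After a change of variables, the task is to maximize
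\[
r(x)=(1-x_1-x_2)F(x),\qquad x\in[0,1]^2,
\]
where $F$ is an unknown bivariate cumulative distribution function (CDF), and playing $x$ reveals one Bernoulli sample with mean $F(x)$. Treating the points of a grid as unrelated arms gives regret $\widetilde\cO(T^{3/4})$, while the lower bound inherited from one-sided pricing is $\Omega(T^{2/3})$~\cite{KL03}. The gap was narrowed in~\cite{CLM26b} and closed, up to logarithmic factors, in~\cite{CLM26c} and in~\cite{BDFL26}.

In the stochastic setting, both solutions rest on a routine that estimates the profits of all promising prices while querying only prices known to be nearly optimal. Most of the work goes into meeting this restriction. However, regret depends only on the \emph{sum} of the losses, which suggests a question.
\begin{quote}
\emph{Does the problem become easier if a few queries may be far from optimal?}
\end{quote}
It does. With this freedom, ordinary successive elimination and one four-query test are enough.

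\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For every joint distribution of the valuations, the intermediary can achieve expected regret $\cO(T^{2/3}\log^2T)$ from one-bit feedback.
\end{theorem}

This implies the main theorem of~\cite{CLM26c}, under the same assumptions. The only external result used in the proof is Hoeffding's inequality.

\subsection{Challenges and Techniques}

We run successive elimination on a $K\times K$ grid, with $K\approx T^{1/3}$. In a phase with precision $\eps$, the surviving points are $\cO(\eps)$-optimal, and we must estimate all their profits within $\eps$. There may be $K^2$ survivors, but we can afford to sample only $\widetilde\cO(K)$ points, whose suboptimality gaps should average $\widetilde\cO(\eps)$.

\paragraph{Merging columns.}
There is a measure $\nu$ of total mass $3$ with the following property: along a rectangle $R$, the difference in profit between two columns varies by at most $\nu(R)$. Moreover, $\nu(R)$ can be estimated by sampling the four corners of $R$. We pair up neighboring columns and test the rectangle spanned by the survivors in each pair. If its mass is small, the two columns differ by a nearly constant offset, so the better column can stand in for the worse one.

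\paragraph{Halving the rows.}
The tested rectangles are disjoint, so few of them have large mass, and merging roughly halves the number of columns. We then cut the rows into two halves and repeat in each half. The halving of the columns compensates for the doubling of the strips. After $\log_2K$ levels, each strip is a single row and only $\cO(K)$ points remain. We sample those directly.

\paragraph{Charging bad queries to mass.}
A corner of a tested rectangle need not be a survivor, and it may be far from optimal. However, each side of the rectangle contains a near-optimal point, and this forces the gap of each corner to be at most $\cO(\eps)+\nu(R)$. By disjointness, the terms $\nu(R)$ sum to at most $3$ per level. Thus we never have to decide whether a query is safe. This charging argument is the main new step.

\subsection{Related Work}

\paragraph{Proofs of the $T^{2/3}$ rate.}
The proof in~\cite{CLM26c} maintains a target set and a larger queryable set. It reroutes dyadic decompositions through queryable representatives, controls their changes with a potential function, bounds the overlap of the resulting regions, and runs a binary search in each region.

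The paper~\cite{BDFL26} proves a bound of $\cO(T^{2/3}\log^{7/3}T)$ even against an oblivious adversary, a setting that we do not address. Its warm-up for the stochastic case is the closest argument to ours. In each phase, it selects a reference distribution consistent with all past estimates, which defines the target prices and the allowed queries. It then builds a tree on the seller prices, cuts the buyer prices into blocks at every node, and assigns a near-best seller price to each block. These objects guide a separate estimation step for the true distribution.

Our proof needs no reference distribution, no set of allowed queries, no precomputed blocks, no potential function, and no binary search. The samples that decide a merge also provide its offset, and a phase passes nothing to the next one except the set of survivors.

\paragraph{Ideas that we reuse.}
Lemma~\ref{lem:rect} is a variant of an inequality in~\cite{BDFL26}, where a measure of mass $3$ built from the reference distribution controls profit differences. A similar estimate underlies the potential argument of~\cite{CLM26c}. We choose the measure so that it can be observed directly. Both papers also replace points by near-optimal representatives in the same row. Estimating the mass of a rectangle from its corners, and subdividing only where the mass is large, goes back in this context to~\cite{CLM26a}. Learning differences instead of values comes from~\cite{CLM26b}, which also shows that two \emph{nearby} near-optimal points are joined through a near-optimal corner. Lemma~\ref{lem:corner} is an analogue with mass in place of distance.

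\paragraph{Elimination and matrix searching.}
Our outer loop is standard successive elimination~\cite{EMM06}. The alternation between discarding columns and halving rows is inspired by the SMAWK algorithm for totally monotone matrices~\cite{AKM87}, although we use no result about such matrices.

\section{Preliminaries}

\subsection{The Learning Problem}

The horizon $T\ge2$ is known. The valuations $(S_t,B_t)\in[0,1]^2$ of the seller and the buyer are i.i.d.\ across rounds, with an unknown and arbitrary joint law. In round $t$, the learner offers $p_t\in[0,1]$ to the seller and asks $q_t\in[0,1]$ from the buyer. It earns $q_t-p_t$ if $S_t\le p_t$ and $B_t\ge q_t$, and zero otherwise.

As in~\cite{CLM26c}, put $X_t=(S_t,1-B_t)$ and $x_t=(p_t,1-q_t)$, and let $F$ be the CDF of $X_t$. The learner observes only the bit $\ind\{X_t\le x_t\}$, where vectors are compared coordinatewise. The expected profit of an action $x$ and the expected regret are
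\[
r(x)=(1-x_1-x_2)F(x),
\qquad
R_T=T\sup_{x\in[0,1]^2}r(x)-\E\Bigl[\sum_{t=1}^Tr(x_t)\Bigr].
\]

\subsection{Discretizing the Prices}

Let $L=\lceil\frac13\log_2T\rceil$ and $K=2^L$, so that $T^{1/3}\le K<2T^{1/3}$. We play only on the grid $\X=\{1/K,2/K,\dots,1\}^2$. The point $(i,j)\in\X$ lies in \emph{column} $i$ and \emph{row} $j$. Define
\[
\OPT=\max_{x\in\X}r(x),\qquad \gap(x)=\OPT-r(x)\in[0,2]\quad\text{for }x\in\X.
\]

\begin{lemma}\label{lem:grid}
Every $x\in[0,1]^2$ satisfies $r(x)\le\OPT+2/K$.
\end{lemma}

\subsection{Evaluating a Grid Point}

Besides $r$, we use the auxiliary function
\[
H(x)=(1+x_1+x_2)F(x).
\]
To \emph{evaluate} a point $x$ at precision $\beta\in(0,1]$ is to play it for $n_\beta=\lceil9\beta^{-2}\ln T\rceil$ fresh rounds and record the frequency of trade $\widehat F(x)$. Substituting $\widehat F$ for $F$ gives estimates $\widehat r(x)$ and $\widehat H(x)$. The evaluation is \emph{accurate} if $|\widehat F(x)-F(x)|\le\beta/3$, in which case
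\begin{equation}\label{eq:accurate}
|\widehat r(x)-r(x)|\le\beta
\qquad\text{and}\qquad
|\widehat H(x)-H(x)|\le\beta.
\end{equation}

\begin{lemma}\label{lem:clean}
For any algorithm, with probability at least $1-2/T$, all the evaluations completed within the $T$ rounds are accurate.
\end{lemma}

Lemmas~\ref{lem:grid} and~\ref{lem:clean} are standard, and are proved in Appendix~\ref{app:standard}.

\section{Main Theorem and Proof Roadmap}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm such that, for every horizon $T\ge2$ and every joint distribution of the valuations,
\[
R_T=\cO\bigl(T^{2/3}\log^2T\bigr),
\]
where the hidden constant is universal.
\end{theorem}

Section~\ref{sec:elim} reduces the theorem to a procedure that estimates profits on a set of near-optimal points. Section~\ref{sec:rect} proves two facts about rectangles. Section~\ref{sec:refine} uses them to build the procedure, and Section~\ref{sec:proof} substitutes the parameters.

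\section{Phased Successive Elimination}\label{sec:elim}

\begin{definition}[Refinement oracle]\label{def:oracle}
Let \textsc{Refine}$(\G,\eps)$ be a deterministic procedure that takes a nonempty set $\G\subseteq\X$ and a precision $\eps\in[12L^2/K,\,1]$, performs finitely many evaluations, and returns a function $\widetilde r:\G\to\mathbb R$. It is a \emph{refinement oracle of cost $C$} if, whenever all points of $\G$ have gap at most $8\eps$ and all its evaluations are accurate,
\begin{itemize}
\item[(i)] $|\widetilde r(x)-r(x)|\le\eps$ for every $x\in\G$, and
\item[(ii)] the gaps of the actions it plays, summed over its rounds, total at most $C/\eps$.
\end{itemize}
\end{definition}

\begin{algorithm}[ht]
\caption{Phased successive elimination (stopped after $T$ rounds)}\label{alg:elim}
\begin{algorithmic}[1]
\State $\G\gets\X$ and $\eps\gets1$
\While{$\eps\ge12L^2/K$}
  \State $\widetilde r\gets\textsc{Refine}(\G,\eps)$
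  \State $\G\gets\{x\in\G:\widetilde r(x)\ge\max_{y\in\G}\widetilde r(y)-2\eps\}$
  \State $\eps\gets\eps/2$
\EndWhile
\State Play a fixed point of $\G$ in every remaining round
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:elim}
With a refinement oracle of cost $C$, Algorithm~\ref{alg:elim} has expected regret
\[
R_T\le\frac{CK}{6L^2}+\frac{98L^2T}{K}+4.
\]
\end{theorem}

\begin{proof}
Consider first a run in which every evaluation is accurate and the loop is allowed to finish. We claim that, whenever the loop condition is tested, $\G$ contains a point $x^\star$ of gap zero and all its points have gap at most $8\eps$. This holds initially. In a phase, property~(i) gives $|\max_{\G}\widetilde r-\OPT|\le\eps$. Hence $x^\star$ survives, because $\widetilde r(x^\star)\ge\OPT-\eps\ge\max_\G\widetilde r-2\eps$. Every survivor $x$ has $r(x)\ge\max_\G\widetilde r-3\eps\ge\OPT-8(\eps/2)$, which proves the claim.

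By property~(ii), the phases contribute a total gap of at most $\sum_\eps C/\eps\le CK/(6L^2)$, since the sum is geometric and every term has $\eps\ge12L^2/K$. The point played after the loop has gap at most $8\eps<96L^2/K$, and it is played at most $T$ times.

On the event of Lemma~\ref{lem:clean}, the actual sequence of actions is a prefix of such a run: answer every evaluation not completed by round $T$ with the exact value of $F$. Outside this event, the total gap is at most $2T$, which contributes at most $4$ in expectation. Lemma~\ref{lem:grid} adds $2T/K\le2L^2T/K$.
\end{proof}

\section{Comparing Profits on a Rectangle}\label{sec:rect}

A \emph{rectangle} is given by columns $a\le b$ and rows $c\le d$. We write $R=(a,b]\times(c,d]$. Its \emph{corners} and \emph{sides} are those of the closed box $[a,b]\times[c,d]$, which may be degenerate. For a function $f$, let
\[
\Delta_Rf=f(b,d)-f(a,d)-f(b,c)+f(a,c).
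\]
If $f$ is the CDF of a measure, then $\Delta_Rf$ is the measure of $R$.

\begin{lemma}[Rectangle inequality]\label{lem:rect}
There is a measure $\nu$ on $[0,1]^2$, of total mass $3$, such that every rectangle $R=(a,b]\times(c,d]$ satisfies $\nu(R)=\Delta_RH$ and
\begin{equation}\label{eq:rect}
\bigl|r(i,j)-r(i',j)-r(i,j')+r(i',j')\bigr|\le\nu(R)
\end{equation}
for all columns $i,i'\in[a,b]$ and all rows $j,j'\in[c,d]$.
\end{lemma}

\begin{proof}
Let $(V,W)$ have CDF $F$, and let $U$ be independent of it and uniform on $[0,1]$. Let $\mu_0,\mu_1,\mu_2$ be the laws of
\[
(V,W),\qquad(\max\{V,U\},W),\qquad(V,\max\{W,U\}).
\]
Their CDFs are $F(x)$, $x_1F(x)$, and $x_2F(x)$. Thus $H$ is the CDF of $\nu=\mu_0+\mu_1+\mu_2$. The left side of~\eqref{eq:rect} equals $|\Delta_Qr|$ for a rectangle $Q\subseteq R$, and
\[
|\Delta_Qr|=|\mu_0(Q)-\mu_1(Q)-\mu_2(Q)|\le\nu(Q)\le\nu(R).\qedhere
\]
\end{proof}

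\begin{lemma}[Gap of a corner]\label{lem:corner}
If each side of a rectangle $R$ contains a grid point of gap at most $\gamma$, then each corner of $R$ has gap at most $2\gamma+\nu(R)$.
\end{lemma}

\begin{proof}
Let $(i,j)$ be a corner, and let $(i,j')$ and $(i',j)$ be the given points on the two sides that meet there. Since $(i',j')$ is a grid point, $r(i',j')\le\OPT$. By~\eqref{eq:rect},
\[
r(i,j)\ge r(i,j')+r(i',j)-r(i',j')-\nu(R)\ge\OPT-2\gamma-\nu(R).\qedhere
\]
\end{proof}

\section{Constructing the Refinement Oracle}\label{sec:refine}

For $\ell=0,\dots,L$, cut the $K$ rows into $2^\ell$ groups of $K/2^\ell$ consecutive rows, called the \emph{strips of level $\ell$}. Algorithm~\ref{alg:refine} maintains, for each $x\in\G$, a \emph{proxy} $\pi(x)\in\X$ in the same row as $x$, and an \emph{offset} $o(x)\ge0$ that estimates $r(\pi(x))-r(x)$. A column is \emph{occupied} in a strip if some proxy lies in both. Hats refer to the latest evaluation of a point.

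\begin{algorithm}[ht]
\caption{\textsc{Refine}$(\G,\eps)$}\label{alg:refine}
\begin{algorithmic}[1]
\State $\beta\gets\eps/(12L)$ \Comment{precision of all evaluations}
\State $\pi(x)\gets x$ and $o(x)\gets0$ for every $x\in\G$
\For{$\ell=0,\dots,L-1$, and each strip $J$ of level $\ell$,}
  \State List the columns occupied in $J$ from left to right
  \State Pair the first with the second, the third with the fourth, and so on
  \For{each pair $a<b$}
    \State Let $c,d$ be the lowest and highest rows of $J$ with a proxy in column $a$ or $b$
    \State Evaluate the corners of $R=(a,b]\times(c,d]$
    \If{$\Delta_R\widehat H\le5\beta$} \Comment{the pair is \emph{light}; otherwise it is \emph{heavy}}
      \State Name the two columns $u,w$ so that $\widehat r(w,c)\ge\widehat r(u,c)$
      \For{each $x\in\G$ with $\pi(x)=(u,j)$ for some $j\in J$}
        \State $\pi(x)\gets(w,j)$ and $o(x)\gets o(x)+\widehat r(w,c)-\widehat r(u,c)$
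      \EndFor
    \EndIf
  \EndFor
\EndFor
\State Evaluate each distinct proxy once
\State \Return $\widetilde r(x)=\widehat r(\pi(x))-o(x)$ for every $x\in\G$
\end{algorithmic}
\end{algorithm}

Throughout this section we assume the hypotheses of Definition~\ref{def:oracle}: the points of $\G$ have gap at most $8\eps$, all evaluations are accurate, and $12L^2/K\le\eps\le1$. In particular, $\beta\ge L/K$.

We use two observations. First, \eqref{eq:accurate} and Lemma~\ref{lem:rect} give $|\Delta_R\widehat H-\nu(R)|\le4\beta$. Therefore
\begin{equation}\label{eq:test}
\nu(R)\le9\beta\ \text{ for a light pair},
\qquad
\nu(R)>\beta\ \text{ for a heavy pair}.
\end{equation}
Second, the rectangles tested at one level are disjoint: different strips give disjoint intervals $(c,d]$, and different pairs of one strip give disjoint intervals $(a,b]$. Therefore
\begin{equation}\label{eq:disjoint}
\sum_{R\text{ tested at level }\ell}\nu(R)\le3
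\qquad\text{for every }\ell.
\end{equation}

\begin{lemma}[Accuracy]\label{lem:accuracy}
At all times, every proxy has gap at most $9\eps$. At the end, $|\widetilde r(x)-r(x)|\le\eps$ for every $x\in\G$.
\end{lemma}

\begin{proof}
When a proxy moves from $(u,j)$ to $(w,j)$, the pair is light and $c\le j\le d$. By \eqref{eq:rect}, \eqref{eq:test}, and~\eqref{eq:accurate},
\[
\bigl|\,[r(w,j)-r(u,j)]-[\widehat r(w,c)-\widehat r(u,c)]\,\bigr|\le9\beta+2\beta.
\]
Each proxy moves at most once per level, so at all times
\[
|r(\pi(x))-r(x)-o(x)|\le11L\beta.
\]
Since $o(x)\ge0$, this gives $\gap(\pi(x))\le\gap(x)+11L\beta\le9\eps$. The final evaluation adds an error of at most $\beta$, and $11L\beta+\beta\le\eps$.
\end{proof}

\begin{lemma}[Number of evaluations]\label{lem:count}
The procedure performs at most $24LK$ evaluations.
\end{lemma}

\begin{proof}
Let $N_\ell$ be the number of occupied columns, summed over the strips of level $\ell$, after the first $\ell$ levels have been processed. Then $N_0\le K$, and $N_L$ is the number of distinct final proxies.

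A strip with $m$ occupied columns and $h$ heavy pairs is left with $\lceil m/2\rceil+h$ occupied columns. Its two halves thus have at most $m+1+2h$ between them. By \eqref{eq:test} and~\eqref{eq:disjoint}, a level has at most $3/\beta\le3K/L$ heavy pairs. Hence
\[
N_{\ell+1}\le N_\ell+2^\ell+6K/L,
\]
and so $N_\ell\le K+2^L+6K=8K$ for all $\ell\le L$. Each level tests at most $4K$ pairs, using at most $16K$ evaluations. The last step uses at most $8K$ more.
\end{proof}

\begin{theorem}\label{thm:refine}
Algorithm~\ref{alg:refine} is a refinement oracle of cost $C=\cO(L^4K)$.
\end{theorem}

\begin{proof}
Property~(i) is part of Lemma~\ref{lem:accuracy}. For property~(ii), note that when a rectangle $R$ is tested, each of its sides contains a proxy. Indeed, both columns are occupied, and $c,d$ are the extreme rows of their proxies in the strip. By Lemmas~\ref{lem:corner} and~\ref{lem:accuracy}, each corner of $R$ has gap at most $18\eps+\nu(R)$, while each final proxy has gap at most $9\eps$.

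By Lemma~\ref{lem:count} and~\eqref{eq:disjoint}, the gaps of the evaluated points, counted once per evaluation, sum to at most
\[
24LK\cdot18\eps+4\cdot3L=\cO(LK\eps),
\]
where we used $K\eps\ge1$. Since $\ln T\le3L$, each evaluation lasts $n_\beta=\cO(L^3/\eps^2)$ rounds. The product of these two bounds is $\cO(L^4K/\eps)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Run Algorithm~\ref{alg:elim} with Algorithm~\ref{alg:refine} as its oracle. Since $K=\Theta(T^{1/3})$ and $L=\cO(\log T)$, Theorems~\ref{thm:elim} and~\ref{thm:refine} give
\[
R_T=\cO\Bigl(L^2K^2+\frac{L^2T}{K}\Bigr)=\cO\bigl(T^{2/3}\log^2T\bigr).
\]
This completes the proof.\qed

\section{Open Problems}

The argument leaves open two questions raised in~\cite{CLM26b,CLM26c}.
\begin{itemize}
\item \textbf{Lipschitz margins.} Lemma~\ref{lem:rect} holds because $r$ is the CDF of a signed measure of bounded mass. This can fail when $1-x_1-x_2$ is replaced by an arbitrary Lipschitz function, and we do not know whether the $T^{2/3}$ rate persists.
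\item \textbf{More than two prices.} Lemma~\ref{lem:corner} recovers one corner of a rectangle from two near-optimal points and a trivial bound on the opposite corner. In dimension three or more, the corresponding identity involves more unknown corners, and a new idea seems necessary.
\end{itemize}

\appendix
\section{Proofs of Lemmas~\ref{lem:grid} and~\ref{lem:clean}}\label{app:standard}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Since $(\frac12,\frac12)\in\X$, we have $\OPT\ge0$, so we may assume $x_1+x_2\le1$. Let $y$ be the smallest grid point with $y\ge x$. Then $F(x)\le F(y)\le1$, and each coordinate of $y-x$ is at most $1/K$. Hence $r(x)\le(1-x_1-x_2)F(y)\le r(y)+2/K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Hoeffding's inequality~\cite{Hoe63} states that the average of $n$ i.i.d.\ Bernoulli variables deviates from its mean by more than $s$ with probability at most $2e^{-2ns^2}$. The history before an evaluation determines its point $x$, its precision $\beta$, and whether it will end by round $T$. Given this history, its samples are i.i.d.\ with mean $F(x)$. It is therefore inaccurate with conditional probability at most $2e^{-2n_\beta\beta^2/9}\le2/T^2$. At most $T$ evaluations are completed, and a union bound concludes the proof.
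\end{proof}

\end{document}
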